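\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MMS}{\mathrm{MMS}}

\title{Truthful Mechanisms Beyond Half the Maximin Share\\ for Submodular Dichotomous Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For agents with submodular dichotomous (matroid rank) valuations, the prioritized egalitarian mechanism of Babaioff, Ezra and Feige is truthful and maximizes welfare. It guarantees only half of the maximin share, even in expectation over random priorities. We give a polynomial-time mechanism that always maximizes welfare and gives every agent a $1-1/e$ fraction of her maximin share in expectation. It is truthful in expectation, and a variant that loses an additive $1/e$ is universally truthful.

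The mechanism stays truthful when an agent may follow her report by swapping items with agents who do not lose from the swap. Among mechanisms with this property, the ratio $1-1/e$ is optimal as the number of agents grows. Without the property, truthful welfare-maximizing mechanisms still cannot exceed $11/15$ in expectation, or $1/2$ ex-post. A second member of the same family of mechanisms keeps the ex-post fairness guarantees of the prioritized egalitarian mechanism, and is also Lorenz dominating and group strategyproof ex-ante. No universally truthful mechanism is Lorenz dominating ex-ante.
\end{abstract}

\section{Introduction}

When indivisible items are allocated without money, truthfulness, efficiency and fairness usually conflict. Babaioff, Ezra and Feige~\cite{BEF} found a large domain in which they do not: submodular valuations whose marginals are $0$ or $1$. For these valuations their \emph{prioritized egalitarian} (PE) mechanism is truthful, runs in polynomial time, and outputs a Lorenz dominating allocation. Such an allocation maximizes welfare and is envy-free up to any item (EFX).

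One conclusion of their main theorem needs an extra hypothesis. The \emph{maximin share} (MMS) is guaranteed only when the valuations are additive. In general PE guarantees half of it, and no lottery over Lorenz dominating allocations has a better worst-case ratio~\cite{BEF}.

To see the difficulty, suppose that $n$ research groups share an instrument. There are $nk$ daytime slots, which every group wants, and $nk$ night slots. Only the first group can work at night, and it can staff at most $k$ night slots. Its maximin share is $2k$. An egalitarian rule counts the night slots against this group, and gives it about $k$ slots in total.

In this example it is easy to give all groups their maximin shares, and with truthful agents this is always possible, together with maximum welfare~\cite{BV21}. The obstacle is incentives. We ask how much of the maximin share a truthful welfare-maximizing mechanism can guarantee if it may randomize.

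\subsection{Our Contribution and Techniques}

Throughout, there are $n\ge2$ agents with submodular dichotomous valuations. Formal definitions appear in Section~\ref{sec:model}.

{\bf Truthfulness.} A mechanism is \emph{truthful in expectation} (TIE) if no misreport raises an agent's expected value. It is \emph{universally truthful} if no misreport helps for any outcome of its coins. We also use a strengthening of TIE. A mechanism is \emph{swap-proof} if an agent cannot gain even by misreporting and then exchanging items one for one, provided that no other agent loses by these exchanges. Nobody has a reason to refuse such an exchange, so it is a natural manipulation to exclude. The PE mechanism turns out to be swap-proof.

Our first main result concerns the \emph{randomly weighted egalitarian} (RWE) mechanism.

\begin{theorem}\label{thm:main}
For agents with submodular dichotomous valuations, RWE has the following properties.
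\begin{enumerate}
\item It is TIE and swap-proof. For each realization of its weights it is also group swap-proof.
\item Every allocation that it outputs maximizes welfare with respect to the reports.
\item Every truthful agent $i$ has expected value at least $(1-1/e)\,\MMS_i$. She also gets her proportional share in expectation, and hence her full maximin share if her valuation is additive.
\item It runs in polynomial time on succinctly represented valuations.
\end{enumerate}
An integral variant of RWE is universally truthful, satisfies items 1, 2 and 4, and gives every truthful agent $i$ expected value at least $(1-1/e)\,\MMS_i-1/e$.
\end{theorem}

The egalitarian solution raises all utilities at the same speed, and stops an agent when her utility can grow no further. RWE raises them at independent random speeds, distributed approximately as
\[
Y=\frac{e^{U}-1}{e-2},\qquad U\text{ uniform on }[0,1].
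\]
The analysis starts from one observation: making room for the share of agent $i$ costs any set of other agents at most a $1/n$ fraction of its welfare. Each unit of her share comes with a threshold speed above which she obtains it, and the observation bounds a weighted sum of these thresholds. The distribution of $Y$ is chosen to do well against all thresholds that obey this bound.

Unlike PE, the RWE mechanism is not EFX, and its guarantee holds only in expectation. The next theorem shows in what sense these losses are necessary, and in what sense the constant is optimal. A mechanism is \emph{welfarist} if the expected utilities depend only on the set of attainable utility vectors. PE, RWE and weighted Nash welfare maximization are all welfarist.

\begin{theorem}\label{thm:limits}
Consider a mechanism for $n$ agents with submodular dichotomous valuations that, for every set of items, gives each truthful agent $i$ expected value at least $\alpha\,\MMS_i$.
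\begin{enumerate}
\item If it is swap-proof or welfarist, then $\alpha\le 1-(1-1/n)^n$.
\item If it is swap-proof, and always maximizes welfare and is envy-free up to one item (EF1), then $\alpha\le (n+1)/(2n)$.
\item If it is TIE, always maximizes welfare, and $n\ge3$, then $\alpha<1$ and $\alpha\le 11/15+O(1/n)$.
\item If, in addition to the assumptions of item 3, the guarantee holds ex-post, then $\alpha\le n/(2n-2)$.
\end{enumerate}
\end{theorem}

Thus the best ratio independent of $n$ for swap-proof welfare-maximizing mechanisms is exactly $1-1/e$. It drops to exactly $1/2$ if we insist on EF1 or on an ex-post guarantee. Item 3 rules out the full maximin share for all TIE welfare-maximizing mechanisms. We do not determine the optimal ratio for that larger class: it lies between $1-1/e\approx0.632$ and $11/15\approx0.733$.

Our second main result is for a designer who wants to keep the fairness guarantees of PE. With equal speeds we obtain a mechanism that we call the \emph{egalitarian lottery} (EL).

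\begin{theorem}\label{thm:equal}
For agents with submodular dichotomous valuations, EL has the following properties.
\begin{enumerate}
\item It is TIE and group swap-proof, and hence ex-ante weakly group strategyproof.
\item Every allocation that it outputs is non-redundant and Lorenz dominating. Hence it has all the welfare and fairness properties that \cite{BEF} proves for PE.
\item Its vector of expected utilities Lorenz dominates that of every other lottery, and it is stochastically envy-free.
\item It runs in polynomial time on succinctly represented valuations.
\end{enumerate}
\end{theorem}

In comparison, PE with random priorities (RPE) is neither ex-ante Lorenz dominating nor ex-ante weakly group strategyproof~\cite{BEF}. The minimum expected utility under RPE can be smaller than under EL by a factor of $\Omega(\sqrt n)$ (Example~\ref{ex:rpe}). On the other hand, RPE is universally truthful. Proposition~\ref{prop:universal} shows that this is incompatible with ex-ante Lorenz domination. It also shows that the randomized mechanism of Halpern et al.~\cite{HPPS} is not universally truthful, which was left open in~\cite{BEF}.

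\subsection{Related Work}

{\bf Matroid rank valuations:} Besides~\cite{BEF}, the closest work is that of Barman and Verma. They proved that welfare-maximizing MMS allocations exist~\cite{BV21}, and asked whether MMS allocations can be found truthfully. They later showed that PE is weakly group strategyproof, and that no deterministic truthful, Pareto efficient, index-oblivious mechanism is maximin fair~\cite{BV22}. To our knowledge, no ratio above $1/2$ was known for a truthful welfare-maximizing mechanism, ex-post or ex-ante.

Viswanathan and Zick~\cite{VZa,VZb} gave greedy algorithms for PE and for weighted rules, and proved them truthful. Suksompong and Teh~\cite{ST} proved group strategyproofness for concave weighted welfarist rules. For fixed weights, our integral variant is one of these rules. In those papers the weights represent entitlements. Here they are random, and serve to improve the guarantee of equally entitled agents.

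{\bf Egalitarian lotteries:} Bogomolnaia and Moulin~\cite{BM} introduced the ex-ante egalitarian solution for dichotomous matching, and Ortega~\cite{Ortega} studied a multi-unit version. For additive dichotomous valuations, Halpern et al.~\cite{HPPS} and Aziz~\cite{Aziz} implemented it with ex-post guarantees. Theorem~\ref{thm:equal} extends this line of work to all matroid rank valuations. The relation between the fractional and the integral egalitarian points of a polymatroid was studied by Frank and Murota~\cite{FM}.

{\bf Randomization and the maximin share:} The maximin share is due to Budish~\cite{Budish}. Ex-ante approximations of it, without incentives, appear in~\cite{AMSS}. For additive valuations, TIE mechanisms with ex-post MMS guarantees are studied in~\cite{BT,BFM,MTW,BF}. These results do not cover matroid rank valuations.

{\bf Techniques:} Filling at fixed speeds yields Fujishige's lexicographically optimal base~\cite{Fujishige}, and filling along a general path is in the spirit of Moulin's fixed path rationing~\cite{Moulin}. Random exponential perturbations that lead to the ratio $1-1/e$ are familiar from online matching~\cite{KVV,DJK}. Swap-proofness is related to P\'apai's reallocation-proofness~\cite{Papai}.

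\section{Model and Preliminaries}\label{sec:model}

There is a set $M$ of $m$ items and a set $V=[n]$ of agents. For $z\in\mathbb{R}^n$ and $S\subseteq V$ we write $z(S)=\sum_{i\in S}z_i$.

\subsection{Valuations}

The valuation $f_i$ of agent $i$ is normalized and submodular, and its marginals are in $\{0,1\}$. Equivalently, it is a \emph{matroid rank function} (MRF). A set $T$ is \emph{independent} for $f_i$ if $f_i(T)=|T|$. An agent is \emph{additive on} $D$ if $f_i(T)=|T\cap D|$, and \emph{unit-demand on} $D$ if $f_i(T)=\min\{1,|T\cap D|\}$.

As in~\cite{BEF}, a succinct representation is one that can be evaluated, and checked to be an MRF, in polynomial time. An invalid report is replaced by the zero function.

\subsection{Allocations}

An allocation $A=(A_1,\dots,A_n)$ consists of disjoint bundles, and need not include all items. Its \emph{welfare} is $\sum_i f_i(A_i)$. It is \emph{non-redundant} if every bundle is independent for its owner. A \emph{lottery} is a distribution over allocations.

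Let $W(S)$ be the maximum welfare that the agents in $S$ can obtain on their own. The function $W$ is monotone and submodular~\cite[Appendix B]{BEF}. The utility vector of every allocation, and hence the expected utility vector of every lottery, lies in the polymatroid
\[
P=\{z\in\mathbb{R}^n_{\ge0}: z(S)\le W(S)\text{ for all }S\subseteq V\}.
\]
The converse is standard, and is proved in Appendix~\ref{app:poly}.

\begin{lemma}\label{lem:round}
For every $z\in P$ there is a lottery over non-redundant allocations with $\E|A_i|=z_i$ and $|A_i|\in\{\lfloor z_i\rfloor,\lceil z_i\rceil\}$ for all $i$. For rational $z$ it can be computed in polynomial time, and for integral $z$ it is a single allocation.
\end{lemma}

\subsection{Mechanisms}

A mechanism maps reported valuations to a lottery. It is \emph{universally truthful} if it is a fixed distribution over deterministic mechanisms in which truthful reporting is dominant.

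In a \emph{swap}, an agent exchanges one of her items for an item outside her bundle. If the new item was held by another agent, that agent receives the old item in its place. A \emph{deviation} of a nonempty coalition $C$ consists of arbitrary reports by its members, followed by swaps made by its members. The swaps may depend on the realized allocation, but may not lower the value of any agent outside $C$. The reports of the agents outside $C$ are arbitrary, and are treated as their valuations.

A mechanism is \emph{group swap-proof} if no deviation gives every member of $C$ a higher expected value than she gets when $C$ reports truthfully and makes no swaps. It is \emph{swap-proof} if this holds whenever $|C|=1$. Disallowing swaps in these two definitions gives \emph{ex-ante weak group strategyproofness} and TIE, respectively.

\subsection{Fairness}

\begin{enumerate}
\item The \emph{proportional share} of $i$ is $f_i(M)/n$. With $(T_1,\dots,T_n)$ ranging over the partitions of $M$, let
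\[
\MMS_i=\max\ \min_k f_i(T_k),\qquad \mu_i=\max\ \frac1n\sum_k f_i(T_k).
\]
Clearly $\mu_i\ge\MMS_i$. We prove the guarantee of RWE with respect to $\mu_i$.
\item An allocation is EF1 (respectively, EFX) if, for all $i,j$ with $A_j\ne\emptyset$, we have $f_i(A_i)\ge f_i(A_j\setminus\{g\})$ for some (respectively, every) $g\in A_j$. A lottery is \emph{stochastically envy-free} if $f_i(A_i)$ stochastically dominates $f_i(A_j)$ for all $i,j$.
\item A vector \emph{Lorenz dominates} another if, for every $k$, the sum of its $k$ smallest entries is at least as large. An allocation is \emph{Lorenz dominating} if its utility vector Lorenz dominates that of every allocation. A lottery is \emph{ex-ante Lorenz dominating} if its expected utility vector Lorenz dominates every point of $P$.
\end{enumerate}

By~\cite[Section 3.1]{BEF}, a non-redundant Lorenz dominating allocation maximizes welfare and Nash welfare, is EFX, and gives every agent half of her maximin share. For additive valuations it gives the full maximin share.

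\section{Weighted Egalitarian Mechanisms}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:equal}. The running time is treated in Appendix~\ref{app:poly}.

\subsection{The Filling Process}

A \emph{schedule} is a continuous nondecreasing map $q:[0,\infty)\to\mathbb{R}^n_{\ge0}$ with $q(0)=0$ and with every coordinate unbounded. It defines the following process. At time $t$, each agent $i$ who is not yet frozen has level $z_i=q_i(t)$. A set $S$ is \emph{tight} if $z(S)=W(S)$. Agent $i$ is \emph{frozen} at the first time $\tau_i$ at which she belongs to a tight set, and from then on her level is $u_i=q_i(\tau_i)$.

Thus the level of $i$ at time $t$ is $\min\{u_i,q_i(t)\}$. We call $u$ the \emph{outcome}, and write $F_t=\{j:\tau_j\le t\}$.

\begin{lemma}\label{lem:fill}
\begin{enumerate}
\item[(a)] $u\in P$, and $u(F_t)=W(F_t)$ for every $t$. In particular, $u(V)=W(V)$.
\item[(b)] Let $C\subseteq V$, and let $v$ be the outcome of the same schedule for the agents $V\setminus C$ alone. If $t\le\tau_i$ for all $i\in C$, then
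\[
\min\{u_j,q_j(t)\}=\min\{v_j,q_j(t)\}\quad\text{for all }j\notin C.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Levels change continuously, and a set stops growing once it is tight. So the levels stay in $P$. If $S$ and $T$ are tight, then
\[
z(S\cup T)=z(S)+z(T)-z(S\cap T)\ge W(S)+W(T)-W(S\cap T)\ge W(S\cup T),
\]
so $S\cup T$ is tight. The set $F_t$ is the union of the sets that are tight at time $t$.

(b) Before time $t$ no tight set meets $C$. Hence until then agents are frozen exactly by the tight subsets of $V\setminus C$, as they are in the process without $C$. The levels outside $C$ therefore agree in the two processes before time $t$, and by continuity also at time $t$.
\end{proof}

Given weights $w_1,\dots,w_n>0$, we use two schedules.
\begin{itemize}
\item The \emph{linear schedule} is $q_i(t)=w_it$.
\item For the \emph{integral schedule}, list all pairs $(i,k)$, with $i\in V$ and $k\ge1$ an integer, in increasing order of $k/w_i$. Break ties by the index $i$. If $(i,k)$ is the $r$th pair, then during $[r-1,r]$ the coordinate $q_i$ grows linearly from $k-1$ to $k$, and the other coordinates do not change.
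\end{itemize}
The outcome of the integral schedule is integral. Indeed, if the levels are integers at time $r-1$, then every set that is not tight has slack at least $1$, and cannot become tight before time $r$.

\subsection{The Mechanisms and Their Truthfulness}

Each of our mechanisms works as follows.
\begin{enumerate}
\item Choose a schedule, independently of the reports.
\item Compute its outcome $u$ for the reported valuations.
\item Output an allocation drawn from the lottery that Lemma~\ref{lem:round} gives for $u$.
\end{enumerate}
Since $u(V)=W(V)$, the expected welfare is the maximum possible. Hence every allocation in the support maximizes welfare.

\begin{lemma}\label{lem:truth}
For every fixed schedule, the mechanism is group swap-proof.
\end{lemma}

\begin{proof}
Let $u,\tau$ describe the process on the true valuations, and let $u',\tau'$ describe it when a coalition $C$ misreports. Let $y$ be the vector of expected true values after the swaps. It belongs to the polymatroid $P$ of the true valuations. Swaps preserve bundle sizes, so $y_i\le u'_i$ for $i\in C$. They do not harm the other agents, so $y_j\ge u'_j$ for $j\notin C$.

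Suppose that $y_i>u_i$ for all $i\in C$, and let $t=\min_{i\in C}\tau_i$. For $i\in C$ we have $u'_i>u_i$, and hence $\tau'_i>\tau_i\ge t$. So Lemma~\ref{lem:fill}(b) applies to both processes, with the same vector $v$. For $j\in F_t\setminus C$ it gives
\[
u_j=\min\{u_j,q_j(t)\}=\min\{v_j,q_j(t)\}=\min\{u'_j,q_j(t)\}\le y_j .
\]
The set $F_t$ contains a member of $C$. Therefore $y(F_t)>u(F_t)=W(F_t)$, contradicting $y\in P$.
\end{proof}

Averaging over the schedule preserves the guarantee for single agents. So the mechanism is swap-proof for any random schedule, and universally truthful for any random integral schedule. With equal weights, the integral schedule gives the utilities of PE~\cite{VZa}. Hence PE and RPE are swap-proof as well.

We now specify the weights of RWE. Let $\eta(x)=(e^x-1)/(e-2)$, so that $Y=\eta(U)$. Then $\E Y=1$ and $Y\le\eta(1)<2.4$. Let $R=8n$, and for $r\in[R]$ fix a rational number $y_r\in[\eta(r/R),\eta(r/R)+1/R]$. The weights are drawn independently and uniformly from $y_1,\dots,y_R$. Each weight stochastically dominates $Y$, and has mean
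\begin{equation}\label{eq:mean}
\bar w\le 1+\frac{\eta(1)}{R}+\frac1R\le 1+\frac1{2n}.
\end{equation}
RWE uses the linear schedule with these weights, and its integral variant uses the integral schedule. Items 1 and 2 of Theorem~\ref{thm:main} are now proved for both.

\subsection{The Maximin Share Guarantee}

Fix a truthful agent $i$, and write $\mu=\mu_i$. We may assume that $\mu>0$. The following is the only property of the share that we use.

\begin{lemma}\label{lem:room}
For every $S\subseteq V\setminus\{i\}$, we have $W(S\cup\{i\})\ge\mu+(1-1/n)W(S)$.
\end{lemma}

\begin{proof}
Take a partition $(T_1,\dots,T_n)$ that attains $\mu$, and a non-redundant allocation $B$ to $S$ that attains $W(S)$. Pick $k\in[n]$ uniformly at random. Give $T_k$ to $i$, and give $B_j\setminus T_k$ to each $j\in S$. Subsets of independent sets are independent, so the expected welfare is $\mu+(1-1/n)W(S)$.
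\end{proof}

Fix the weights of the other agents, and let $v$ be the outcome for those agents alone. For either schedule, $v$ does not depend on $w_i$. Define
\[
\Psi(s)=\sum_{j\ne i}\max\Big\{0,\ \min\{v_j,w_js\}-\Big(1-\frac1n\Big)v_j\Big\}.
\]
This nondecreasing function bounds the part of her share that agent $i$ can lose to the others.

\begin{lemma}\label{lem:loss}
If $q_j(\tau_i)\le w_js$ for all $j\ne i$, then $u_i\ge\mu-\Psi(s)$.
\end{lemma}

\begin{proof}
Let $S=F_{\tau_i}\setminus\{i\}$. Lemma~\ref{lem:fill}(b), with $C=\{i\}$, gives $u_j=\min\{v_j,q_j(\tau_i)\}\le\min\{v_j,w_js\}$ for $j\in S$. By Lemmas~\ref{lem:fill}(a) and~\ref{lem:room}, and since $v(S)\le W(S)$,
\[
u_i=W(S\cup\{i\})-u(S)\ge\mu-\sum_{j\in S}\Big(u_j-\Big(1-\frac1n\Big)v_j\Big)\ge\mu-\Psi(s).\qedhere
\]
\end{proof}

For $h>0$ let $p(h)=\sup\{y>0:\Psi(1/y)\ge h\}$, where the supremum of the empty set is $0$. The function $p$ is nonincreasing and does not depend on $w_i$. The next lemma shows that it gives sufficient thresholds for $w_i$, and bounds their total.

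\begin{lemma}\label{lem:threshold}
\begin{enumerate}
\item[(a)] $\int_0^\infty p(h)\,dh\le K$, where $K=\ln\frac{n}{n-1}\cdot\sum_{j\ne i}w_j$.
\item[(b)] For the linear schedule and $0<x<\mu$: if $w_i>x\,p(\mu-x)$, then $u_i>x$.
\item[(c)] For the integral schedule, $\nu=\MMS_i$ and $k\in[\nu]$: if $w_i>k\,p(\nu-k+1)$, then $u_i\ge k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Computing the area of $\{(h,y)\in(0,\infty)^2:\Psi(1/y)\ge h\}$ in two ways gives
\[
\int_0^\infty p(h)\,dh=\int_0^\infty\Psi(1/y)\,dy=\int_0^\infty\frac{\Psi(s)}{s^2}\,ds .
\]
A term of $\Psi$ with $v_j=0$ vanishes. Any other term is zero up to $s=(1-1/n)v_j/w_j$, grows with slope $w_j$ until $s=v_j/w_j$, and is constant afterwards. Integrating by parts, it contributes
\[
\int_{(1-1/n)v_j/w_j}^{v_j/w_j}\frac{w_j}{s}\,ds=w_j\ln\frac n{n-1}.
\]

(b) Suppose that $u_i\le x$. Then $\tau_i\le x/w_i$, so Lemma~\ref{lem:loss} gives $\Psi(x/w_i)\ge\mu-x$. Hence $w_i/x\le p(\mu-x)$.

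(c) Suppose that $u_i\le k-1$. Then $i$ is frozen before the interval of the pair $(i,k)$ ends. Every pair $(j,\ell)$ that has been started by then has $\ell/w_j\le k/w_i$. So Lemma~\ref{lem:loss} applies with $s=k/w_i$, and gives $\Psi(k/w_i)\ge\mu-k+1\ge\nu-k+1$. Hence $w_i/k\le p(\nu-k+1)$.
\end{proof}

The distribution of $Y$ enters through one inequality. Let $a=1/e$ and $c=1-2/e$, and define
\[
\phi(z)=\begin{cases}1&0\le z\le a,\\ 1-\ln z-a/z&a\le z\le1.\end{cases}
\]
This function is continuous and nonincreasing, and
\begin{equation}\label{eq:phi}
\phi(0)-\phi(1)=\frac1e,\qquad \int_0^1\phi(z)\,dz=2-3a=1-\frac1e+c .
\end{equation}

\begin{lemma}\label{lem:tail}
For all $y\ge0$ and $z\in(0,1]$, we have $\Pr[Y>y]\ge\phi(z)-cy/z$.
\end{lemma}

\begin{proof}
By the definition of $Y$, we have $\Pr[Y>y]=\max\{0,-\ln(a+cy)\}$. The tangent to the convex function $-\ln$ at $z$ gives
\[
-\ln(a+cy)\ge-\ln z+1-\frac{a+cy}{z}.
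\]
For $z\ge a$ this is the claim. For $z<a$, use the case $z=a$ and the inequality $1-cy/a\ge1-cy/z$.
\end{proof}

\begin{proof}[Proof of the share guarantees in Theorem~\ref{thm:main}]
Condition on the weights $w_{-i}$ of the other agents. For the linear schedule, apply Lemma~\ref{lem:threshold}(b), and then Lemma~\ref{lem:tail} with $z=x/\mu$:
\begin{align}
\E[u_i\mid w_{-i}]&\ge\int_0^\mu\Pr\big[Y>x\,p(\mu-x)\big]\,dx\nonumber\\
&\ge\int_0^\mu\big(\phi(x/\mu)-c\mu\,p(\mu-x)\big)\,dx
\ \ge\ \mu\Big(1-\frac1e+c(1-K)\Big).\label{eq:key}
\end{align}
The last step uses \eqref{eq:phi} and Lemma~\ref{lem:threshold}(a). Now
\[
(n-1)\ln\frac n{n-1}=1-\sum_{r\ge1}\frac{1}{r(r+1)n^r}\le1-\frac1{2n}.
\]
Together with \eqref{eq:mean}, this gives $\E K\le1$. Hence $\E u_i\ge(1-1/e)\mu\ge(1-1/e)\MMS_i$.

For the integral schedule we may assume that $\nu=\MMS_i\ge1$. The same argument, with Lemma~\ref{lem:threshold}(c) and $z=k/\nu$, gives
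\[
\E[u_i\mid w_{-i}]\ge\sum_{k=1}^{\nu}\phi(k/\nu)-c\nu\sum_{h=1}^{\nu}p(h).
\]
Since $\phi$ is nonincreasing, the first sum is at least $\nu\int_0^1\phi-(\phi(0)-\phi(1))$. Since $p$ is nonincreasing, the second sum is at most $K$. By \eqref{eq:phi} and $\E K\le1$, we get $\E u_i\ge(1-1/e)\nu-1/e$.

Finally, for the linear schedule,
\[
f_i(M)\le W(F_{\tau_i})=u(F_{\tau_i})\le\tau_i\,w(V).
\]
So $u_i\ge f_i(M)\,w_i/w(V)$, and by symmetry the expectation of the right side is $f_i(M)/n$. For an additive valuation this is at least $\MMS_i$.
\end{proof}

\begin{remark}[An ex-post guarantee]
Let $\delta\in(0,1]$, and replace each weight $w_j$ by $\max\{w_j,\delta\}$. As $\Pr[Y\le y]\le(e-2)y$, the mean weight grows by at most $(e-2)\delta^2/2$. By \eqref{eq:key}, the ex-ante ratio is still at least $1-1/e-\delta^2/10$. All weights are below $2.5$, so $\Psi(s)\le\frac sn\sum_{j\ne i}w_j\le2.5s$. Lemma~\ref{lem:loss} with $s=u_i/w_i$ now gives $u_i\ge\delta\mu/(\delta+2.5)$. Thus agent $i$ also gets at least $\lfloor\delta\,\MMS_i/4\rfloor$ in every realization.
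\end{remark}

\begin{remark}[Unequal entitlements]
Suppose that the agents have entitlements $b_j>0$ that sum to $1$. Let $\mu_i$ be the largest expected value of a random bundle that contains each item with probability at most $b_i$. Use the weights $b_jY_j$, where the $Y_j$ are independent copies of $Y$. To analyze agent $i$, divide all weights by $b_i$, which does not change the outcome. The proof above then applies with $b_i$ in place of $1/n$, and $\E K=\frac{1-b_i}{b_i}\ln\frac1{1-b_i}\le1$. So the ratio $1-1/e$ holds for arbitrary entitlements.
\end{remark}

\subsection{Best-of-Both-Worlds via Equal Weights}

The mechanism EL uses the linear schedule with all weights equal to $1$. Then $u_j=\tau_j$ and $F_t=\{j:u_j\le t\}$.

\begin{proof}[Proof of Theorem~\ref{thm:equal}, items 1--3]
Item 1 is Lemma~\ref{lem:truth}. Let $\sigma_t(z)=\sum_j\min\{z_j,t\}$. For all $z\in P$ and $t\ge0$,
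\begin{equation}\label{eq:cap}
\sigma_t(z)\le W(F_t)+t\,(n-|F_t|)=\sigma_t(u).
\end{equation}
The sum of the $k$ smallest entries of $z$ equals $\max_{t\ge0}\big(\sigma_t(z)-(n-k)t\big)$, and the maximum is attained at the $k$th smallest entry. So \eqref{eq:cap} shows that $u$ Lorenz dominates every point of $P$.

Let $X=(|A_1|,\dots,|A_n|)$ be the realized utility vector. For an integer $t$, the function $\min\{\cdot,t\}$ is affine on $[\lfloor u_j\rfloor,\lceil u_j\rceil]$. Hence $\E\sigma_t(X)=\sigma_t(u)$. By \eqref{eq:cap}, it follows that $\sigma_t(X)=\sigma_t(u)$ in every realization. To compare $X$ with an integral vector of $P$, only integers $t$ are needed. So $X$ Lorenz dominates every such vector, which proves item 2.

It remains to prove stochastic envy-freeness. If $u_j\le u_i$, then $|A_i|$ stochastically dominates $|A_j|$, since each is a rounding of its mean to an adjacent integer. As $f_i(A_j)\le|A_j|$, we are done in this case.

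If $u_j>u_i$, let $F=F_{u_i}$. This set contains $i$ and not $j$. Its welfare equals $W(F)$ in expectation, and therefore in every realization. If $f_i(A_j)>f_i(A_i)$, then by submodularity some item of $A_j$ would raise the value of $i$, and the welfare of $F$ would exceed $W(F)$. So $f_i(A_j)\le f_i(A_i)$ in every realization.
\end{proof}

\begin{example}\label{ex:rpe}
There are items $g_0,\dots,g_k$ and $n=2k+1$ agents. One special agent wants only $g_0$. For each $r\in[k]$, a pair of agents is unit-demand on $\{g_0,g_r\}$. Giving $g_0$ to the special agent, and $g_r$ to a random member of pair $r$, gives everyone at least $1/2$ in expectation. Hence so does EL. Under RPE, the special agent is served only if no pair precedes her entirely in the priority order. This has probability $\int_0^1(1-x^2)^k\,dx\le\int_0^\infty e^{-kx^2}dx<1/\sqrt k$.
\end{example}

The following proposition, proved in Appendix~\ref{app:universal}, shows that EL cannot be made universally truthful.

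\begin{proposition}\label{prop:universal}
For ten agents with MRF valuations and eight items, no universally truthful mechanism is ex-ante Lorenz dominating. For additive dichotomous valuations, no universally truthful mechanism is Lorenz dominating both ex-ante and ex-post.
\end{proposition}

The mechanism of~\cite{HPPS} implements the fractional leximin allocation by a lottery over leximin allocations. It is therefore Lorenz dominating in both senses, and so it is not universally truthful.

\section{Impossibility Results}

We prove the first two items of Theorem~\ref{thm:limits} here, and the other two in Appendix~\ref{app:limits}. Each proof finds an agent who does poorly when truthful, and a report with a large maximin share that she can exploit.

\begin{proof}[Proof of Theorem~\ref{thm:limits}, item 1]
Let $M=[n]^n$, and let agent $j$ be additive on $\{g\in M:g_j=n\}$. Only $n^n-(n-1)^n$ items are valued by anyone. So some agent $i$ has expected value at most $n^{n-1}\big(1-(1-1/n)^n\big)$.

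Partition $M$ into $n^{n-1}$ \emph{lines}, each consisting of $n$ items that agree in all coordinates but the $i$th. Agent $i$ values exactly one item on each line. Every other agent values all items of a line equally. Let $f'(T)$ be the number of lines that $T$ meets. This is an MRF. Partitioning $M$ by the $i$th coordinate shows that its maximin share is $n^{n-1}$. So if $i$ reports $f'$, then $\E f'(A_i)\ge\alpha n^{n-1}$.

Suppose that the mechanism is swap-proof. After reporting $f'$, agent $i$ can use one swap on each line that $A_i$ meets to obtain the item that she values there. These swaps harm nobody, and her true value becomes $f'(A_i)$. Hence $\alpha\le1-(1-1/n)^n$.

Suppose instead that the mechanism is welfarist. Under both $f_i$ and $f'$, a line contributes $n$ to $W(S)$ if an agent of $S\setminus\{i\}$ values it. Otherwise it contributes $1$ if $i\in S$, and $0$ if not. So the two profiles have the same function $W$, and hence the same attainable utility vectors. Agent $i$ has the same expected utility in both, and the same bound follows.
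\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}, item 2]
Let $k\ge n$. Let $M$ consist of disjoint sets $G$ and $Z$ of $nk$ items each, and let $D\subseteq Z$ have size $k$. Agent $1$ is additive on $G\cup D$, and all other agents are additive on $G$. Put $\beta=(n+1)k/n-1$, so that $\beta\ge k$.

Suppose that an agent $j\ne1$ reports that she is additive on $G\cup D$. Welfare maximization allocates all of $G\cup D$, and gives $D$ to agents $1$ and $j$. By EF1, each of these two agents holds at least $\beta$ items of $G\cup D$. If $j$ holds $d$ items of $D$, then agent $1$ holds $k-d$ items of $D$, and hence at least $d$ items of $G$. So $j$ can swap all her items of $D$ for items of $G$, at no loss to agent $1$.

By swap-proofness, every $j\ne1$ therefore has expected value at least $\beta$ in the truthful profile. This leaves agent $1$ at most $(n+1)k/n+n-1$.

Agent $1$ can report $f'(T)=|T\cap G|+\min\{k,|T\cap Z|\}$, whose maximin share is $2k$. No other agent values $Z$, so she can then swap her items of $Z\setminus D$ for items of $D$ until her true value is $f'(A_1)$. Hence $2k\alpha\le(n+1)k/n+n-1$. Letting $k\to\infty$ proves the claim.
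\end{proof}

\appendix

\section{Rounding and Polynomial Time Implementation}\label{app:poly}

We use three standard facts.
\begin{enumerate}
\item[(i)] The matroid union theorem~\cite[Chapter 42]{Schrijver} states that
\[
W(S)=\min_{T\subseteq M}\Big(\sum_{i\in S}f_i(T)+|M\setminus T|\Big).
\]
A non-redundant allocation that attains $W(S)$ can be found in polynomial time from value queries.
\item[(ii)] The intersection of an integral polymatroid with an integral box has integral vertices~\cite{FT}.
\item[(iii)] Submodular functions can be minimized in polynomial time, which gives a separation oracle for $P$ and for its intersection with a box. Given such an oracle, one can optimize a linear function over the polytope, and write a rational point of it as a convex combination of vertices, in polynomial time~\cite{GLS}.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
First let $z\in P$ be integral. The truncations $\min\{f_i,z_i\}$ are MRFs. For $T\subseteq M$, let $S=\{i:f_i(T)<z_i\}$. By (i),
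\[
\sum_i\min\{f_i(T),z_i\}+|M\setminus T|\ge z(V\setminus S)+W(S)\ge z(V).
\]
Applying (i) to the truncations gives a non-redundant allocation of welfare $z(V)$. In it, each $A_i$ has size $z_i$ and is independent for $f_i$.

For general $z$, use (ii) and (iii) to write $z$ as a convex combination of integral points of $P\cap\prod_i[\lfloor z_i\rfloor,\lceil z_i\rceil]$. Then realize each of these points as above.
\end{proof}

\begin{proof}[Proof of item 4 of Theorems~\ref{thm:main} and~\ref{thm:equal}]
The numbers $y_r$ can be chosen with $O(\log n)$ bits. By Lemma~\ref{lem:round}, it suffices to compute $u$.

The linear schedule has at most $n$ freezing times. The next one is found by optimizing over the intersection of $P$ with a line, using (iii). The agents frozen at that time are found by minimizing $W(S)-z(S)$ over the sets $S$ that contain a given agent. If the frozen set grows from $F$ to $F'$, then by Lemma~\ref{lem:fill}(a) the time is $(W(F')-W(F))/w(F'\setminus F)$. So all numbers have polynomial size.

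For the integral schedule, repeatedly take the next pair $(i,k)$ whose agent has not been discarded. Raise her level by $1$ if the result lies in $P$, and discard her otherwise. There are at most $m+n$ such steps, and each needs one membership test for $P$.
\end{proof}

\section{Missing Proofs for the Impossibility Results}\label{app:limits}

In both constructions, agent $n$ is additive on a set $Z$ that no other agent truly values. The agents in $V'=[n-1]$ are called \emph{active}. An active agent can inflate her maximin share by claiming to accept items of $Z$. Welfare maximization then forces the mechanism to give her items that she really wants.

We use the following observation. If the maximum welfare is $|M|$, then a welfare-maximizing allocation allocates every item, and every bundle in it is independent for its owner's report.

\begin{proof}[Proof of Theorem~\ref{thm:limits}, item 3]
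Let $|Z|=n^4$. For each $J\subseteq V'$ of size $1$, $2$ or $3$, there is a separate set $G_J$ of $n^3$, $n^2$ or $2n$ items, respectively. These sizes satisfy
\begin{equation}\label{eq:sizes}
|G_L|=(|L|-1)\cdot\frac{|G_{L\setminus\{j\}}|}{n}\qquad\text{whenever }|L|\in\{2,3\}\text{ and }j\in L .
\end{equation}
Let $\mathcal J_j$ be the family of subsets of $V'\setminus\{j\}$ of size $1$ or $2$. Active agent $j$ has the valuation
\[
f_j(T)=|T\cap G_{\{j\}}|+\sum_{J\in\mathcal J_j}\min\Big\{\frac{|G_J|}{n},\ \big|T\cap(G_J\cup G_{J\cup\{j\}})\big|\Big\}.
\]
The terms involve disjoint sets of items, so this is the rank function of a partition matroid. Dividing the number of items outside $Z$ by $n-1$, we find an active agent $i$ whose expected value is at most
\[
\lambda=n^3+\tfrac12(n-2)n^2+\tfrac13(n-2)(n-3)n .
\]
Let her report
\[
f'(T)=\min\big\{n^3,\ |T\cap(G_{\{i\}}\cup Z)|\big\}+\sum_{J\in\mathcal J_i}\min\Big\{\frac{|G_J|}{n},\ |T\cap G_J|\Big\}.
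\]
Splitting $Z$ and each $G_J$ into $n$ equal parts shows that the maximin share of $f'$ is at least
\[
\lambda'=n^3+(n-2)n^2+\tfrac12(n-2)(n-3)n .
\]

The maximum welfare of the reported profile is $|M|$. To see this, give $Z$ to agent $n$, and give $G_{\{j\}}$ to $j$ for every active $j$. Split each $G_L$ with $|L|\ge2$ equally among $|L|-1$ members of $L\setminus\{i\}$. By \eqref{eq:sizes}, all bundles are independent.

Let $H=\bigcup_{L\ni i}G_L$. For an active $j\ne i$, only the terms of $f_j$ with $i\in J$ involve items of $H$. Grouping these terms by $L=J\cup\{j\}$ and using \eqref{eq:sizes}, we get
\[
\sum_{j\ne i}f_j(H)\le\sum_{L\ni i,\ |L|\ge2}|G_L|=|H|-n^3 .
\]
So in every welfare-maximizing allocation, $i$ holds at least $n^3$ items of $H$. Within $H$, the report $f'$ values only $G_{\{i\}}$. Hence she holds all of $G_{\{i\}}$, and by independence no item of $Z$. Her bundle is therefore independent for $f_i$ as well, so $f_i(A_i)=f'(A_i)$.

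TIE now gives $\alpha\le\lambda/\lambda'$. This ratio is below $1$ for $n\ge3$, and equals $\frac{11/6}{5/2}+O(1/n)=\frac{11}{15}+O(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}, item 4]
Let $|Z|=n^2$. There is a set $G_j$ of $n$ items for each active agent $j$, and a further set $Q$ of $n-2$ items. With $G_{-j}=\bigcup_{\ell\ne j}G_\ell$, let
\[
f_j(T)=|T\cap G_j|+\min\{1,\ |T\cap(Q\cup G_{-j})|\}.
\]
There are fewer than $(n-1)(n+1)$ items outside $Z$. So some active agent $i$ has expected value below $n+1$. Let her report
\[
f'(T)=\min\{n,\ |T\cap(G_i\cup Z)|\}+|T\cap G_{-i}|,
\]
whose maximin share is at least $2n-2$.

The maximum welfare is again $|M|$: give $Z$ to agent $n$, give $G_j$ to $j$ for every active $j$, and give one item of $Q$ to each active agent other than $i$. The agents other than $i$ can use at most $n-2$ items of $G_i\cup Q$, and $f'$ does not value $Q$. Hence $i$ receives all of $G_i$ in every welfare-maximizing allocation.

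If $\alpha>n/(2n-2)$ and the guarantee holds ex-post, then $f'(A_i)>n$ in every realization. So she also always receives an item of $G_{-i}$. Her true value is then $n+1$, contradicting TIE.
\end{proof}

\section{Proof of Proposition~\ref{prop:universal}}\label{app:universal}

A Lorenz dominating point of $P$ has maximum sum, and minimizes the sum of squares among the points with that sum. It is therefore unique, and equals the outcome of EL.

The items are $a_1,\dots,a_6$ and a set $B$ of two further items. Agent $s\in[6]$ wants only $a_s$, and agents $7$, $8$ and $9$ are additive on $B$. Agent $10$ is unit-demand on a set $D$ for the first claim, and additive on $D$ for the second. In both cases the filling process gives her the following expected values, where $s\ne r$:
\[
\begin{array}{c|ccccc}
D&B&\{a_s\}&B\cup\{a_s\}&\{a_s,a_r\}&B\cup\{a_s,a_r\}\\\hline
\text{expected value}&1/2&1/2&3/5&2/3&2/3
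\end{array}
\]

Suppose that a universally truthful mechanism attains these values. Draw one of its deterministic mechanisms, and let $\gamma(D)$ be the value of agent $10$ when she truthfully reports $D$. For the sets in the table, $\gamma(D)\in\{0,1\}$. This is clear for unit demand. In the additive case it follows from ex-post Lorenz domination, since all eight items can be given to distinct agents who value them.

Whenever $D$, $D'$ and $D\cup D'$ all appear in the table, truthfulness gives
\[
\gamma(D\cup D')=\max\{\gamma(D),\gamma(D')\}.
\]
Indeed, an agent who wants $D\cup D'$ can report either part. Conversely, if the report $D\cup D'$ yields an item of one part, then an agent who wants only that part can report $D\cup D'$.

Let $\mathcal E_s$ be the event that $\gamma(B)=1$ and $\gamma(\{a_s\})=0$. By the identity above and the table,
\begin{align*}
\Pr[\mathcal E_s]&=\E\gamma(B\cup\{a_s\})-\E\gamma(\{a_s\})=\tfrac1{10},\\
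\Pr[\mathcal E_s\cap\mathcal E_r]&=\E\gamma(B\cup\{a_s,a_r\})-\E\gamma(\{a_s,a_r\})=0 .
\end{align*}
The union of the six events thus has probability $3/5$. It is contained in the event $\gamma(B)=1$, which has probability $1/2$. This is a contradiction. \qed

\end{document}
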